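\documentclass[12pt,reqno,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{lemma*}{Lemma}

\newcommand{\phiR}{\phi_{\operatorname{R}}}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\sgn}{sgn}
\let\epsilon\varepsilon

\title{On the maximum number of carousel subtournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that, for all $n\geq\ell\geq 5$, the carousel $R_n$ is the only tournament
  on $n$ vertices with the maximum number of copies of the carousel $R_\ell$. This was
  conjectured by Burke, Lidick\'y, Pfender and Phillips. In particular, the maximum
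  asymptotic density of $R_{2k+1}$ is $4^{-k}$, as conjectured by Coregliano, and for
  $k\geq 2$ we show that only quasi-carousel sequences attain it. The upper bound is a
  special case of an extremal theorem on optimal strategies of tournament games.
\end{abstract}

\section{Introduction}

For odd $n=2k+1$, the \emph{carousel tournament} $R_n$ has vertex set $\mathbb{Z}_n$
and arcs $v\to v+i$ for $1\leq i\leq k$. For even $n$, we let $R_n$ be $R_{n+1}$ with
one vertex removed. Carousels are \emph{locally transitive}: they contain neither
$W_4$, a vertex beating a $3$-cycle, nor $L_4$, a vertex beaten by a $3$-cycle. We
write $c(F;T)$ for the number of vertex sets of a tournament $T$ that induce a copy
of $F$, and $p(F;T)=c(F;T)/\binom{|T|}{|F|}$ for the density of $F$ in $T$.

Carousels have long been known to solve extremal problems. They maximize the number
of $3$-cycles (Kendall and Babington Smith~\cite{KB}), of $4$-cycles
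(Colombo~\cite{Col}), and of strongly connected subtournaments of any given size
(Beineke and Harary~\cite{BH}). Much less is known about maximizing the number of
copies of one prescribed tournament, even asymptotically.

A sequence $(T_n)_{n\in\mathbb{N}}$ of tournaments of increasing sizes
\emph{converges to $\phi$} if $p(F;T_n)\to\phi(F)$ for every tournament $F$. The
carousels converge to a limit $\phiR$, and sequences with this limit are called
\emph{quasi-carousel}. Coregliano~\cite{Cor} showed that $\phiR$ is the only
maximizer of the density of $R_4$. He conjectured~\cite[Conjecture~5.4]{Cor} that it
maximizes the density of every $R_{2k+1}$, so that the maximum is $4^{-k}$.

Coregliano, Parente and Sato~\cite{CPS} proved the case $k=2$, with uniqueness of the
limit, by the semidefinite method for flag algebras. Burke, Lidick\'y, Pfender and
Phillips~\cite{BLPP} found all tournaments of each size with the most copies of
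$R_4$. They proposed a stronger conjecture~\cite[Conjecture~3]{BLPP}: for all
$n\geq\ell\geq5$, the only tournament of size $n$ with the most copies of $R_\ell$ is
$R_n$. To our knowledge, the best general result is that of Sikora and Kuc~\cite{SK}.
They bounded the asymptotic density of $R_{2k+1}$ by
$(1+o(1))\sqrt{\pi k}\,4^{-k}$, and obtained a bound for $R_{2k}$ that also exceeds
the conjectured value by a factor of order $\sqrt{k}$.

In this paper we prove both conjectures. For $n\geq\ell\geq3$, let
\begin{align*}
  N(n,\ell) & =
  \begin{cases}
    \dbinom{\lceil (n+\ell-1)/2\rceil}{\ell}+\dbinom{\lfloor (n+\ell-1)/2\rfloor}{\ell},
    & \text{if $\ell$ is odd};\\[3ex]
    \dfrac{n-\ell+1}{2}\,N(n,\ell-1), & \text{if $\ell$ is even}.
  \end{cases}
\end{align*}

\begin{theorem}\label{thm:exact}
  If $n\geq\ell\geq3$ and $T$ is a tournament of size $n$, then
  \begin{align*}
    c(R_\ell;T) & \leq c(R_\ell;R_n) = N(n,\ell).
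  \end{align*}
  Furthermore, for $\ell\geq5$, equality holds if and only if $T\cong R_n$.
\end{theorem}

Uniqueness fails for $\ell=3$ and $\ell=4$ (see~\cite{BLPP}). Our second result
characterizes the sequences that are only asymptotically extremal. Its case $\ell=5$
is the theorem of~\cite{CPS} mentioned above.

\begin{theorem}\label{thm:limit}
  For every $\ell\geq5$, we have
  \begin{align*}
    \lim_{n\to\infty}\max\{p(R_\ell;T) : |T|=n\} & =
    \begin{cases}
      2^{1-\ell}, & \text{if $\ell$ is odd};\\
      \ell\,2^{1-\ell}, & \text{if $\ell$ is even}.
    \end{cases}
  \end{align*}
  Furthermore, the sequences of increasing sizes in which the density of $R_\ell$
  tends to this value are exactly the quasi-carousel ones.
\end{theorem}

The upper bounds come from the \emph{tournament game}, in which two players each name
a vertex and the arc between the two vertices decides the winner. This game has a
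unique optimal mixed strategy~\cite{FR92,LLL}. Its support $\BP(T)$, called the
\emph{bipartisan set}, has odd size. Following Fisher and Ryan~\cite{FR95}, we call
$T$ \emph{positive} if $\BP(T)=V(T)$. Every regular tournament is positive.

\begin{theorem}\label{thm:game}
  Let $n\geq h\geq\ell\geq3$ with $\ell$ odd. Among the tournaments of size $n$, the
  carousel $R_n$ maximizes the number of subtournaments $F$ of size $h$ with
  $|\BP(F)|\geq\ell$. In particular, a tournament of size $n$ has at most $N(n,\ell)$
  positive subtournaments of size $\ell$.
\end{theorem}

The case $\ell=3$ implies the bound of Beineke and Harary. The case $h=\ell$ gives
the exact maximum number of regular subtournaments of size $\ell$, for which the
bound $(en/2\ell)^\ell$ was proved in~\cite{SK}. The case $h=\ell=5$ contains the
upper bounds $1/16$ of~\cite{CPS} for both $T_5^{11}$ and $T_5^{12}=R_5$, since these
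two tournaments are positive. We do not address the tournament $T_5^{10}$, which was
left open in~\cite{CPS}.

Let us comment on the origin of the ideas. We count vertex sets according to their
bipartisan sets, as is done for bases of optimization problems in the sampling lemma
of G\"artner and Welzl~\cite{GW}. The resulting inequality is analogous to McMullen's
upper bound theorem~\cite{McM} and to its continuous version by Wagner and
Welzl~\cite{WW}. The distribution of the bipartisan set of a random tournament was
found by Fisher and Reeves~\cite{FRe} (see also Brandl~\cite{Bra}). For uniqueness, we
use the fact that our bound holds for games with arbitrary real payoffs. We exhibit a
large family of arc weights under which all odd carousels stay positive. In an
extremal tournament, no other set of the same size can become positive under these
weights.

The paper is organized as follows. Section~\ref{sec:LB} counts the carousels inside a
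carousel. Section~\ref{sec:games} develops the facts on games that we need, and
Section~\ref{sec:UB} derives the upper bounds from them. In Section~\ref{sec:ext} we
obtain local properties of extremal tournaments and extremal limits, and in
Section~\ref{sec:unique} we deduce uniqueness. The proof of one technical lemma is
deferred to Section~\ref{sec:proofpattern}.

\section{Lower bounds}
\label{sec:LB}

We identify a vertex set with the tournament it induces, and abbreviate $X\cup\{v\}$
and $X\setminus\{v\}$ to $X+v$ and $X-v$. The \emph{skew matrix} $S$ of a tournament
has $S_{uv}=1$ if $u\to v$, $S_{uv}=-1$ if $v\to u$, and zero diagonal. The
\emph{margin} of $X$ over $v$ is
\begin{align*}
  \alpha_X(v) & = \sum_{x\in X}S_{xv}.
\end{align*}
Two vertices of $X$ are \emph{twins} in $X$ if they have the same arcs to all other
vertices of $X$. Twins have different outdegrees, so a regular tournament has no
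twins. Neither do $W_4$ and $L_4$.

\begin{definition}
  A sequence $(u_1,\ldots,u_s)$ of distinct vertices is a \emph{signed sequence} with
  signs $\epsilon_1,\ldots,\epsilon_s\in\{\pm1\}$ if
  $S_{u_iu_j}=\epsilon_i\epsilon_j$ for all $i<j$. It is a \emph{zigzag} if
  $S_{u_iu_j}=(-1)^{i+j}$ for all $i<j$.
\end{definition}

For $s=2k+1$, the vertices $u_i=i(k+1)\bmod s$ form a zigzag in $R_s$. Deleting the
last term gives a zigzag of length $2k$. Hence, for every $s$, the copies of $R_s$ are
exactly the sets that can be ordered as a zigzag of length $s$ (compare
\cite[Section~6]{SK}). A cyclic shift of a zigzag of odd length is again a zigzag. In
a zigzag of even length $s$, the first and last terms are twins, so $R_s$ is
$R_{s-1}$ with one vertex doubled.

The next lemma is classical. We include its short proof.

\begin{lemma}[Moon~\cite{Moon}]\label{lem:moon}
  A finite nonempty tournament is locally transitive if and only if it arises from
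  some $R_t$ with $t$ odd by substituting a nonempty transitive tournament, called a
  \emph{class}, for each vertex.
\end{lemma}

\begin{proof}
  Reversing all arcs across a cut maps the family $\{W_4,L_4\}$ to itself, so it
  preserves local transitivity. Signed sequences are exactly the results of applying
  this operation to transitive tournaments. Every tournament of the stated form is a
  signed sequence, hence locally transitive.

  Conversely, in a locally transitive tournament, reverse a cut so that some vertex
  beats all others. No $3$-cycle remains, so the original tournament is a signed
  sequence. Its maximal runs of equal signs are transitive sets of twins up to their
  internal arcs, and their representatives form a zigzag. We take the runs as the
  classes, merging the first and the last run if the number of runs is even.
\end{proof}

Let $A$ be a copy of $R_s$ with $s$ odd. We call $v\notin A$ a \emph{clone over $A$}
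if $v$ is a twin of some vertex in $A+v$. We will use the following two facts.
\begin{itemize}
\item The vertex $v$ is a clone over $A$ if and only if $A+v$ is locally transitive,
  and in this case $\alpha_A(v)=\pm1$ and $A+v\cong R_{s+1}$. Indeed, if $A+v$ is
  locally transitive, then the vertices of $A$ lie in distinct classes and the number
  of classes is odd, so it equals $s$.
\item If $x\in A$ and $A-x+v\cong R_s$, then $v$ and $x$ are twins in $A+v$. This
  follows by comparing outdegrees in the two regular tournaments $A$ and $A-x+v$.
\end{itemize}

\begin{lemma}\label{lem:lb}
  For $n\geq\ell\geq3$, we have $c(R_\ell;R_n)=N(n,\ell)$. Moreover, if $\ell$ is
  even, then every tournament $T$ of size $n$ satisfies
  \begin{align}\label{eq:even}
    2c(R_\ell;T) & \leq (n-\ell+1)\,c(R_{\ell-1};T).
  \end{align}
\end{lemma}

\begin{proof}
  Order $R_n$ as a zigzag $(w_1,\ldots,w_n)$ and let $\ell$ be odd. Consider the
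  vertices with indices $i_1<\cdots<i_\ell$. If the parities of the indices
  alternate, these vertices form a zigzag. Otherwise two of them are twins. So we
  must count the alternating index sequences.

  Those with $i_1$ odd correspond, through $i_j\mapsto(i_j+j)/2$, to the
  $\ell$-subsets of $\{1,\ldots,\lfloor(n+\ell)/2\rfloor\}$. Those with $i_1$ even
  correspond, through $i_j\mapsto(i_j+j-1)/2$, to the $\ell$-subsets of
  $\{1,\ldots,\lfloor(n+\ell-1)/2\rfloor\}$. The total is $N(n,\ell)$.

  Now let $\ell$ be even. Each copy of $R_\ell$ contains $N(\ell,\ell-1)=2$ copies of
  $R_{\ell-1}$, which gives~\eqref{eq:even}. For $T=R_n$ equality holds, because every
  vertex outside a copy of $R_{\ell-1}$ is a clone over it.
\end{proof}

For odd $\ell$, expanding the binomial coefficients gives
\begin{align}\label{eq:product}
  N(n,\ell) & = \frac{2^{1-\ell}}{\ell!}\cdot
  \begin{cases}
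    (n+\ell-1)(n+\ell-3)\cdots(n-\ell+1), & \text{if $n$ is even};\\
    n\,(n+\ell-2)(n+\ell-4)\cdots(n-\ell+2), & \text{if $n$ is odd}.
  \end{cases}
\end{align}
Thus $\phiR(R_\ell)=\lim_{n\to\infty}N(n,\ell)/\binom{n}{\ell}$ is the value stated
in Theorem~\ref{thm:limit}, for both parities of $\ell$.

\section{Tournament games}
\label{sec:games}

We work with arbitrary real payoffs, since this generality is needed for uniqueness.

\subsection{Basic definitions and properties}

Let $M$ be a real skew-symmetric matrix indexed by a set $V$ of size $n$, and let
$M_B$ denote its principal submatrix on $B\subset V$.

\begin{definition}
  A nonempty set $B\subset V$ is \emph{positive} for $M$ if the kernel of $M_B$ is
  spanned by a single vector $p^B$ all of whose entries are positive. A positive set
  $B$ \emph{beats} $v\notin B$ if $\sum_{b\in B}p^B_bM_{bv}>0$. We write $d^+(B)$ for
  the number of vertices that $B$ beats, and $P_\ell(M)$ for the number of positive
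  sets of size $\ell$.

  The matrix $M$ is \emph{generic} if $M_B$ is nonsingular whenever $|B|$ is even.
\end{definition}

Skew-symmetric matrices have even rank. Hence positive sets have odd size, and a
positive set stays positive under all sufficiently small skew-symmetric perturbations
of $M$. We also note that
\begin{align}\label{eq:minor}
  \text{if $B$ is positive and $b\in B$, then $M_{B-b}$ is nonsingular.}
\end{align}
Indeed, extend a vector $x\in\ker M_{B-b}$ by $x_b=0$. Then $M_Bx$ is supported on
$b$ and orthogonal to $p^B$, so it vanishes. Thus $x$ is a multiple of $p^B$ with a
zero entry, and $x=0$.

The skew matrix $S$ of a tournament is generic, since $S_B^2$ is congruent to the
identity modulo $2$ when $|B|$ is even. In particular, the determinants in the
definition of genericity are nonzero polynomials in the entries, so generic matrices
are dense.

If $M$ is generic and $|B|$ is odd, then $\ker M_B$ has dimension one. Therefore every
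regular subtournament $B$ is positive for $S$, with $p^B$ constant, and it beats $v$
exactly when $\alpha_B(v)>0$.

For tournaments, the following lemma is due to Fisher and Ryan~\cite{FR92} and to
Laffond, Laslier and Le Breton~\cite{LLL}.

\begin{lemma}\label{lem:BP}
  If $M$ is generic, then every nonempty $X\subset V$ contains exactly one positive
  set, denoted $\BP(X)$, that beats all the other vertices of $X$.
\end{lemma}

\begin{proof}
  By the minimax theorem, there is a probability vector $p$ on $X$ with
  $p^\top M_X\geq0$. Let $B$ be its support. Since $p^\top M_Xp=0$, the vector
  $p^\top M_X$ vanishes on $B$. So $M_B$ is singular, $|B|$ is odd, and $B$ is
  positive. The vector $p^\top M_X$ cannot vanish at $v\in X\setminus B$, since
  $M_{B+v}$ is nonsingular. Hence $B$ beats all of $X\setminus B$.

  Let $B'$ be another such set, with probability vector $p'$. Then $p^\top M_Xp'$ and
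  $p'^\top M_Xp$ are nonnegative and have sum zero. Both vanish, which forces
  $B'\subset B$ and $B\subset B'$.
\end{proof}

\subsection{A counting identity}

We regard $\binom{x}{j}$ as a polynomial in $x$, equal to zero for $j<0$. Let
$\Delta f(x)=f(x+1)-f(x)$, so that $\Delta^j\binom{x}{h}=\binom{x}{h-j}$.

\begin{proposition}\label{prop:identity}
  If $M$ is generic and $f$ is a polynomial, then
  \begin{align*}
    \sum_{B\text{ positive}}(\Delta^{|B|}f)(d^+(B)) & = f(n)-f(0).
  \end{align*}
\end{proposition}

\begin{proof}
  By linearity we may take $f(x)=\binom{x}{h}$. For $h=0$ both sides vanish. For
  $h\geq1$, the term of $B$ is $\binom{d^+(B)}{h-|B|}$, which is the number of
  $h$-sets $X$ with $\BP(X)=B$. By Lemma~\ref{lem:BP}, these numbers add up to
  $\binom{n}{h}$.
\end{proof}

\subsection{Weights used}

Given a tournament and a real number $\theta_v$ for each vertex $v$, define
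\begin{align*}
  S^\theta_{uv} & = S_{uv}\cosh(\theta_u-\theta_v).
\end{align*}

\begin{lemma}\label{lem:weights}
  Let $(u_1,\ldots,u_s)$ be a signed sequence with signs $\epsilon_j$, where $s\geq3$
  is odd. Write $\theta_j=\theta_{u_j}$, and let $\beta_j$ be the alternating sum of
  the sequence obtained from $(\theta_1,\ldots,\theta_s)$ by omitting $\theta_j$.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item The kernel of $S^\theta$ on $\{u_1,\ldots,u_s\}$ is spanned by the vector
    $((-1)^j\epsilon_j\cosh\beta_j)_{j=1}^s$. In particular, every copy of $R_s$ is
    positive for every $S^\theta$.
  \item With indices modulo $s$, the equations $\theta_j=(\gamma_{j-1}+\gamma_j)/2$
    have a unique solution $\gamma$, and all $\sigma\in\mathbb{R}^s$ and
    $\tau\in\mathbb{R}$ satisfy
    \begin{align}\label{eq:margin}
      \sum_{j=1}^s\sigma_j\cosh\beta_j\cosh(\theta_j-\tau)
      & = \sum_{j=1}^s\frac{\sigma_j+\sigma_{j+1}}{2}\cosh(\gamma_j-\tau).
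    \end{align}
  \end{enumerate}
\end{lemma}

\begin{proof}
  We start with~(b). Uniqueness holds because $s$ is odd. Put
  $\Theta_j=\sum_{i\leq j}(-1)^{i-1}\theta_i$, so that
  $\beta_j=\Theta_{j-1}+\Theta_j-\Theta_s$. The numbers
  $\gamma_j=(-1)^{j-1}(2\Theta_j-\Theta_s)$ satisfy $\gamma_0=\gamma_s$ and
  \begin{align*}
    \gamma_j+\gamma_{j-1} & = 2\theta_j; &
    \gamma_j-\gamma_{j-1} & = \pm2\beta_j.
  \end{align*}
  Hence
  $2\cosh\beta_j\cosh(\theta_j-\tau)=\cosh(\gamma_{j-1}-\tau)+\cosh(\gamma_j-\tau)$.
  Multiplying by $\sigma_j/2$ and summing gives~\eqref{eq:margin}.

  For~(a), changing the signs $\epsilon_j$ conjugates the matrix by a diagonal sign
  matrix, so we may choose them as we like. First take $\epsilon_j=(-1)^j$, fix $i$,
  and apply~\eqref{eq:margin} with $\sigma_j=S_{u_ju_i}$ and $\tau=\theta_i$. The
  coefficient $(\sigma_j+\sigma_{j+1})/2$ is $1/2$ for $j=i$, is $-1/2$ for $j=i-1$,
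  and is zero otherwise. Since $\gamma_i-\theta_i=\theta_i-\gamma_{i-1}$, the
  right-hand side vanishes. So the stated vector lies in the kernel.

  To bound the dimension of the kernel, take all $\epsilon_j=1$. Equip $\mathbb{R}^2$
  with the form $\langle y,z\rangle=y_1z_1-y_2z_2$, and let
  $\xi_j=(\cosh\theta_j,\sinh\theta_j)$, so that
  $\langle\xi_i,\xi_j\rangle=\cosh(\theta_i-\theta_j)$. For a kernel vector $x$ and
  $0\leq i\leq s$, put
  \begin{align*}
    Y_i & = \sum_{j>i}x_j\xi_j-\sum_{j\leq i}x_j\xi_j.
  \end{align*}
  We have $Y_{i-1}-Y_i=2x_i\xi_i$, and row $i$ of the matrix says that
  $\langle\xi_i,Y_{i-1}+Y_i\rangle=0$. Therefore
  \begin{align*}
    x_i & = \langle\xi_i,Y_{i-1}\rangle; &
    Y_i & = Y_{i-1}-2\langle\xi_i,Y_{i-1}\rangle\xi_i.
  \end{align*}
  So $Y_0$ determines $x$ linearly, and $Y_s=QY_0$, where $Q$ is a product of $s$
  reflections that does not depend on $x$. As $\det Q=-1$, the $(-1)$-eigenspace of
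  $Q$ has dimension at most one. It contains $Y_0$, because $Y_s=-Y_0$.
\end{proof}

\section{Upper bounds}
\label{sec:UB}

In this section $\ell\geq3$ is odd, $n\geq\ell$, and $a=\lfloor(n-\ell+1)/2\rfloor$.

\begin{lemma}\label{lem:ub}
  If $M$ is a generic skew-symmetric matrix of order $n$, then
  \begin{align}\label{eq:main}
    P_\ell(M)+\sum_{\substack{B\text{ positive}\\ |B|\leq\ell-2}}
    \binom{d^+(B)-a}{\ell-|B|} & = N(n,\ell),
  \end{align}
  and all terms of the sum are nonnegative. Consequently $P_\ell(M)\leq N(n,\ell)$
  for every real skew-symmetric matrix of order $n$, generic or not.
\end{lemma}

\begin{proof}
  Apply Proposition~\ref{prop:identity} to $f(x)=\binom{x-a}{\ell}$. Since $\ell$ is
  odd,
  \begin{align*}
    f(n)-f(0) & = \binom{n-a}{\ell}+\binom{a+\ell-1}{\ell} = N(n,\ell),
  \end{align*}
  which gives~\eqref{eq:main}. Each $\ell-|B|$ is even, and a product of an even
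  number of consecutive integers is nonnegative. The last assertion follows by
  perturbing $M$ to a nearby generic matrix.
\end{proof}

Together with Lemma~\ref{lem:lb} and~\eqref{eq:product}, this proves the inequality
in Theorem~\ref{thm:exact} and the values in Theorem~\ref{thm:limit}, for carousels
of both parities.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
  The last sentence of the theorem is contained in Lemma~\ref{lem:ub}. For the first,
  let $f(x)=\binom{x}{h}$. Let $q$ be the polynomial of degree less than $\ell$ that
  agrees with $f$ at $a,a+1,\ldots,a+\ell-1$, and let $r=f-q$. Applying
  Proposition~\ref{prop:identity} to $q$, we find that the number of $h$-sets $X$
  with $|\BP(X)|<\ell$ is
  \begin{align}\label{eq:small}
    \sum_{\substack{B\text{ positive}\\ |B|\leq\ell-2}}(\Delta^{|B|}f)(d^+(B))
    & = q(n)-q(0)+
    \sum_{\substack{B\text{ positive}\\ |B|\leq\ell-2}}(\Delta^{|B|}r)(d^+(B)).
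  \end{align}
  We show that the last sum is always nonnegative and that it vanishes for $R_n$.

  For $j<\ell$, the function $\Delta^jr$ vanishes on $I_j=\{a,\ldots,a+\ell-1-j\}$.
  Also $\Delta^\ell r(x)=\binom{x}{h-\ell}\geq0$ for integers $x\geq0$. Summing
  differences outwards from $I_j$, we obtain by downward induction on $j$ that
  $\Delta^jr(x)\geq0$ for integers $x\geq a$, and that
  $(-1)^{\ell-j}\Delta^jr(x)\geq0$ for integers $0\leq x<a$. For odd $j$ the number
  $\ell-j$ is even, so every term of the last sum in~\eqref{eq:small} is nonnegative.

  Now order $R_n$ as a zigzag $(w_1,\ldots,w_n)$ and let $B$ be positive. The set $B$
  has no twins $x\to x'$, since subtracting their rows would give
  $p^B_x+p^B_{x'}=0$. So its indices alternate in parity, and every other vertex is a
  clone over $B$. Thus
  \begin{align*}
    2d^+(B)-(n-|B|) & = \sum_{v\notin B}\alpha_B(v) = \sum_{b\in B}\sum_{v}S_{bv}.
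  \end{align*}
  The row sum of $w_i$ is $0$ for odd $n$ and $(-1)^i$ for even $n$. So the displayed
  quantity is $0$ for odd $n$ and $\pm1$ for even $n$. Writing $j=|B|$, we get that
  $d^+(B)-a$ equals $(\ell-j)/2$ or $(\ell-j)/2-1$. Hence $d^+(B)\in I_j$ whenever
  $j\leq\ell-2$.
\end{proof}

\section{Extracting more information from the identity}
\label{sec:ext}

By~\eqref{eq:even}, a tournament or a sequence that is extremal for $R_\ell$ with
$\ell\geq6$ even is also extremal for $R_{\ell-1}$. It therefore suffices to prove
both uniqueness statements for odd $\ell$. For the rest of the paper we fix
$\ell=2k+1\geq5$. We call the copies of $R_\ell$ \emph{large carousels} and the copies
of $R_{\ell-2}$ \emph{small carousels}.

\begin{definition}
  A tournament $F$ is \emph{potentially positive} if, for some
  $\theta\in\mathbb{R}^{V(F)}$, the matrix $S^\theta$ of $F$ is a limit of
  skew-symmetric matrices for which $V(F)$ is positive.
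\end{definition}

Taking $\theta=0$ shows that positive tournaments are potentially positive.

\begin{proposition}\label{prop:slack}
  If $F\not\cong R_\ell$ is potentially positive and has size $\ell$, then every
  tournament $T$ of size $n\geq\ell$ satisfies
  \begin{align*}
    c(R_\ell;T)+\ell^{-\ell}c(F;T) & \leq N(n,\ell).
  \end{align*}
\end{proposition}

\begin{proof}
  By averaging over all maps $g\colon V(T)\to V(F)$, we find one that restricts to an
  isomorphism on at least $\ell^{-\ell}c(F;T)$ copies of $F$. Let $\theta$ be as in
  the definition. There are arbitrarily small skew-symmetric matrices $E$ such that
  $V(F)$ is positive for $S^\theta+E$. Define a matrix on $V(T)$ by
  \begin{align*}
    M_{uv} & = S_{uv}\cosh(\theta_{g(u)}-\theta_{g(v)})+E_{g(u)g(v)}.
  \end{align*}
  The chosen copies of $F$ are positive for $M$. By Lemma~\ref{lem:weights}(a), so are
  all large carousels of $T$, provided $E$ is small enough. Now apply
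  Lemma~\ref{lem:ub}.
\end{proof}

Two small carousels are \emph{neighbours} if they have the form $Z+x$ and $Z+x'$ with
$x\neq x'$. In this case $x$ and $x'$ have the same arcs to $Z$, and
$\alpha_Z(x)=\alpha_Z(x')=0$. Consider the following properties of a finite or
countable tournament.
\begin{enumerate}[label={$E_{\arabic*}$:}, ref={\ensuremath{E_{\arabic*}}}]
\item Every potentially positive subtournament of size $\ell$ is a large carousel.
  \label{E1}
\item Let $Z+x$ and $Z+x'$ be neighbours with $x\to x'$. If some $y\notin Z$ has
  $\alpha_Z(y)=0$ and $x\to y\to x'$, then some $y'\notin Z$ has $\alpha_Z(y')=0$ and
  $x'\to y'\to x$.
  \label{E2}
\item For every finite set $Y$ and every $v\notin Y$, infinitely many vertices have
  the same arcs to $Y$ as $v$.
  \label{E3}
\item If $w\to y\to x$, then some vertex $y'$ has $x\to y'\to w$.
  \label{E4}
\end{enumerate}
Each property is preserved when all arcs are reversed.

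To interpret~\ref{E2}, note that $\alpha_Z$ takes even values outside $Z$. So, among
the vertices outside $Z+x+x'$, the vertices $y$ in~\ref{E2} are exactly those beaten
by $Z+x$ but not by $Z+x'$. Likewise, the vertices $y'$ are exactly those beaten by
$Z+x'$ but not by $Z+x$.

\begin{proposition}\label{prop:finite}
  If $|T|=n\geq\ell$ and $c(R_\ell;T)=N(n,\ell)$, then $T$ satisfies~\ref{E1}
  and~\ref{E2}, and
  \begin{align}\label{eq:level}
    |d^+(B)-d^+(B')| & \leq 1\qquad\text{for all small carousels $B$ and $B'$}.
  \end{align}
\end{proposition}

\begin{proof}
  Proposition~\ref{prop:slack} gives~\ref{E1}. All terms of the sum
  in~\eqref{eq:main} vanish, so $d^+(B)\in\{a,a+1\}$ for every small carousel $B$.
  This gives~\eqref{eq:level}.

  In the setting of~\ref{E2}, the set $Z+x$ beats $x'$, while $Z+x'$ does not beat
  $x$. If $y$ existed but $y'$ did not, we would have $d^+(Z+x)-d^+(Z+x')\geq2$,
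  contrary to~\eqref{eq:level}.
\end{proof}

We now turn to limits. A limit $\phi$ of a sequence $(T_n)_{n\in\mathbb{N}}$ is
\emph{balanced} if all but $o(|T_n|)$ vertices of $T_n$ have outdegree
$(1/2+o(1))|T_n|$. For each $s$, the law of the labelled tournament on $s$ distinct
random vertices of $T_n$ converges. The limiting laws are consistent, so they define a
random tournament $\boldsymbol{T}_\phi$ on $\{1,2,\ldots\}$ whose law is invariant
under permutations of the vertices.

\begin{proposition}\label{prop:infinite}
  If $\phi(R_\ell)=2^{1-\ell}$, then $\phi$ is balanced and $\boldsymbol{T}_\phi$
  almost surely satisfies \ref{E1}--\ref{E4}.
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop:slack}, we have $\phi(F)=0$ for every potentially positive
  $F\not\cong R_\ell$ of size $\ell$. There are only countably many $\ell$-sets,
  so~\ref{E1} holds almost surely.

  Fix a finite set $Y$ and condition on the tournament induced on it. The vectors
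  $(S_{yv})_{y\in Y}$, for $v\notin Y$, form an exchangeable sequence with finitely
  many possible values. By de Finetti's theorem, this sequence is a mixture of
  independent identically distributed sequences. So almost surely every value has a
  limiting frequency, and
  \begin{align}\label{eq:frequency}
    \text{every value that occurs has positive frequency.}
  \end{align}
  This proves~\ref{E3}.

  Let $j\in\{1,\ell-2\}$, where $R_1$ is a single vertex. The sum in~\eqref{eq:main}
  for $T_n$ is $o(|T_n|^\ell)$. Since its terms are nonnegative, all but $o(|T_n|^j)$
  copies $B$ of $R_j$ in $T_n$ have $d^+(B)=(1/2+o(1))|T_n|$. The case $j=1$ says that
  $\phi$ is balanced.

  In $\boldsymbol{T}_\phi$, let $B=\{1,\ldots,j\}$ and let $d$ be the frequency of the
  vertices $v$ with $\alpha_B(v)>0$. Then
  \begin{align*}
    \mathbb{E}\bigl[\mathbf{1}_{B\cong R_j}(2d-1)^2\bigr]
    & = \mathbb{E}\bigl[\mathbf{1}_{B\cong R_j}\sgn\alpha_B(j+1)\sgn\alpha_B(j+2)\bigr].
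  \end{align*}
  The right-hand side is the limit of the same expectation for $j+2$ random vertices
  of $T_n$, and this limit is zero by the previous paragraph. So almost surely every
  vertex and every small carousel beats a set of frequency $1/2$.

  Now let $B$ and $B'$ be two vertices or two small carousels, and suppose that some
  vertex outside $B\cup B'$ is beaten by $B$ but not by $B'$.
  By~\eqref{eq:frequency}, such vertices have positive frequency. Hence so do the
  vertices beaten by $B'$ but not by $B$. This gives~\ref{E2} and~\ref{E4}.
\end{proof}

\section{Uniqueness}
\label{sec:unique}

We first describe the carousels of an arbitrary tournament with
properties~\ref{E1} and~\ref{E2}. We then treat extremal tournaments and extremal
limits in turn.

\subsection{Local structure}
\label{subsec:local}

In this subsection, $T$ is a finite or countable tournament satisfying~\ref{E1}
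and~\ref{E2}.

Let $A=(w_1,\ldots,w_s)$ be a zigzag of odd length $s\geq3$, with indices modulo $s$,
and let $v\notin A$. The \emph{pattern} of $v$ on $A$ is the vector
$\pi\in\{-1,0,1\}^s$ given by
\begin{align*}
  \pi_j & = \frac{S_{w_jv}+S_{w_{j+1}v}}{2}.
\end{align*}
Its entries add up to $\alpha_A(v)$, so an odd number of them are nonzero. Since $s$
is odd, the map $(S_{w_jv})_j\mapsto\pi$ is the restriction of an invertible linear
map.

The pattern is the unit vector $e_j$ exactly when $v$ is a twin of $w_j$ beaten by
$w_j$. It is $-e_j$ exactly when $v$ is a twin of $w_{j+1}$ that beats $w_{j+1}$.
Thus $v$ is a clone over $A$ if and only if $\pi$ has exactly one nonzero entry.
Reversing all arcs and the order of $A$ negates and reflects the pattern.

The next lemma is where the weights $S^\theta$ are exploited. Its proof is in
Section~\ref{sec:proofpattern}.

\begin{lemma}\label{lem:pattern}
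  Let $\pi$ be the pattern of a vertex $v$ on a large carousel $A$.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item The entries $1$ and $-1$ do not both occur in $\pi$.
  \item If $\pi_j\neq0$ and $\pi_{j-1}=\pi_{j+1}=0$ for some $j$, then $v$ is a clone
    over $A$.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:three}
  Let $B$ be a small carousel inside a large carousel $A$, and let $v\notin B$ have
  $\alpha_B(v)=\pm1$. Then $v$ is a clone over $B$. If $v\notin A$, then the nonzero
  entries of its pattern on $A$ are equal, and they occupy one position or three
  consecutive positions.
\end{lemma}

\begin{proof}
  For $v\in A$, the set $B+v$ is locally transitive and we are done. So let
  $v\notin A$. By Lemma~\ref{lem:pattern}(a) and symmetry, we may assume that its
  pattern $\pi$ on $A$ is nonnegative.

  By the proof of Lemma~\ref{lem:lb}, we have $B=A-w_j-w_{j+1}$ for some $j$. Thus
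  \begin{align*}
    \sum_i\pi_i & = \alpha_A(v) = \alpha_B(v)+2\pi_j \leq 3.
  \end{align*}
  If the sum is $1$, then $A+v$ is locally transitive and we are done. Otherwise the
  sum is $3$ and $\pi_j=1$. By Lemma~\ref{lem:pattern}(b), the three nonzero entries
  are consecutive.

  The pattern on $B$ is obtained from $\pi$ by replacing $\pi_{j-1},\pi_j,\pi_{j+1}$
  with the single entry $\pi_{j-1}-\pi_j+\pi_{j+1}$, which is nonnegative. So this
  pattern is nonnegative with sum $1$, and $v$ is a clone over $B$.
\end{proof}

We say that $y$ is \emph{opposite to $x$ on $Z$} if $S_{zy}=-S_{zx}$ for all $z\in Z$.

\begin{lemma}\label{lem:opposite}
  Let $Z+x$ and $Z+x'$ be neighbours with $x\to x'$, and suppose that $Z+x$ lies in a
  large carousel. Let $y\notin Z+x+x'$.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item If $\alpha_Z(y)=0$ and $x'\to y\to x$, then $y$ is opposite to $x$ on $Z$.
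  \item If $y$ is opposite to $x$ on $Z$, then we do not have $x\to y\to x'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Order $Z+x$ as a zigzag $(z_1,\ldots,z_{2r},x)$, where $r=k-1$.

  (a) We have $\alpha_{Z+x}(y)=-1$. By Lemma~\ref{lem:three}, the pattern $\pi$ of $y$
  on $Z+x$ has only one nonzero entry. Since $0=\alpha_Z(y)=2\sum_{i=1}^r\pi_{2i-1}$,
  we get $\pi_{2i-1}=0$ for $1\leq i\leq r$. So there are $\eta_i\in\{\pm1\}$ with
  $S_{zy}=\eta_iS_{zx}$ for $z\in\{z_{2i-1},z_{2i}\}$.

  Give weight $1$ to each of $x,x',y$, and weight $2+\eta_i$ to each of
  $z_{2i-1},z_{2i}$. We claim that this vector lies in the kernel of $S$ on
  $X=Z+x+x'+y$. The pair $\{z_{2i-1},z_{2i}\}$ contributes zero to the row of every
  other vertex of $X$, since such a vertex beats exactly one member of the pair. So
  the rows of the $3$-cycle $x,x',y$ vanish. The rows of $z_{2i-1}$ and $z_{2i}$ equal
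  $\pm(2+\eta_i-(2+\eta_i))=0$.

  Hence $X$ is positive. By~\ref{E1} it is regular, so the kernel vector is constant
  and all $\eta_i$ equal $-1$.

  (b) Suppose that $x\to y\to x'$. Since $\alpha_Z(y)=0$, property~\ref{E2} and
  part~(a) give a vertex $y'$ that is opposite to $x$ on $Z$ and has $x'\to y'\to x$.
  Then $(z_1,\ldots,z_{2r},x,y',x')$ is a zigzag of length $\ell$. The vertex $y$ is
  beaten by the consecutive terms $z_{2r},x$, and it beats the cyclically consecutive
  terms $x',z_1$. This contradicts Lemma~\ref{lem:pattern}(a).
\end{proof}

\begin{lemma}\label{lem:clone}
  Let $B$ be a small carousel inside a large carousel $A$. Every $v\notin A$ with
  $\alpha_B(v)=\pm1$ is a clone over $A$.
\end{lemma}

\begin{proof}
  Suppose not. By Lemma~\ref{lem:three} and symmetry, we may assume that the pattern
  of $v$ on $A=(w_1,\ldots,w_\ell)$ is $e_1+e_2+e_3$. Then $w_1,w_2,w_3$ beat $v$, and
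  $S_{w_jv}=(-1)^j=S_{w_jw_3}$ for $4\leq j\leq\ell$.

  Let $Z=\{w_4,\ldots,w_\ell\}$. The sets $Z+w_3\subset A$ and $Z+v$ are neighbours,
  and $w_3\to v$. The vertex $w_2$ is opposite to $w_3$ on $Z$, and
  $w_3\to w_2\to v$. This contradicts Lemma~\ref{lem:opposite}(b).
\end{proof}

To pass from one carousel to another, we use the following facts.

\begin{lemma}\label{lem:connected}
  Let $U$ be a locally transitive set that contains a large carousel. The following
  statements hold for carousels inside $U$.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item Every vertex lies in a small carousel, and every small carousel lies in a
    large one.
  \item If $U$ is finite, then any two vertices from distinct classes lie in a small
    carousel, and any three vertices from distinct classes lie in a large one.
  \item Any two small carousels are joined by a chain of small carousels in which
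    consecutive members are neighbours and lie in a common large carousel.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By passing to a subset, we may assume that $U$ is finite. List its classes
  $K_1,\ldots,K_t$ in zigzag order, with indices modulo $t$. Here $t$ is odd and
  $t\geq\ell$. By the proof of Lemma~\ref{lem:lb}, a set is an odd carousel if and
  only if its vertices lie in distinct classes and the cyclic distance from each used
  class to the next used class is odd.

  If an odd carousel misses some class, then one of these distances, starting at
  $K_i$ say, is at least $3$. Adding any vertex of $K_{i+1}$ and any vertex of
  $K_{i+2}$ gives a larger odd carousel. This proves~(a).

  The distances determined by a set of classes add up to the odd number $t$. So two
  classes determine exactly one even distance, and three classes determine at most
  two. Each even distance can be split into two odd ones by adding one vertex. This
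  produces a carousel of size $3$, or of size at most $5$, respectively. Extending it
  as above proves~(b).

  For~(c), suppose that a small carousel uses $K_i$ and misses $K_{i+1}$ and
  $K_{i+2}$. Replacing its vertex in $K_i$ by a vertex of $K_{i+2}$ is an allowed step
  of a chain. Such steps turn any small carousel into one that uses consecutive
  classes $K_{i+1},\ldots,K_{i+\ell-2}$. Replacing its vertex in $K_{i+1}$ by any
  vertex of $K_{i+\ell-1}$ is also an allowed step, since both carousels lie in a
  large one on the classes $K_{i+1},\ldots,K_{i+\ell}$. By repeating this step around
  the cycle, we can reach every small carousel that uses consecutive classes.
\end{proof}

A \emph{block} is an inclusion-maximal locally transitive set that contains a large
carousel. Every large carousel lies in a block, since local transitivity depends only
on sets of four vertices.

\begin{lemma}\label{lem:block}
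  Let $U$ be a block and $v\notin U$. Then either $\alpha_B(v)\geq3$ for all small
  carousels $B\subset U$, or $\alpha_B(v)\leq-3$ for all of them. Consequently, every
  small carousel $B\subset U$ satisfies
  \begin{align}\label{eq:block}
    U & = B\cup\{u\notin B : \alpha_B(u)=\pm1\}.
  \end{align}
\end{lemma}

\begin{proof}
  The vertices of $U\setminus B$ are clones over $B$, so~\eqref{eq:block} follows from
  the first assertion. Suppose that the first assertion fails. We will show that $U+v$
  is locally transitive, contradicting the maximality of $U$.

  The margins $\alpha_B(v)$ are odd, and those of neighbours differ by at most $2$.
  By Lemma~\ref{lem:connected}(c), some small carousel $B\subset U$ has
  $\alpha_B(v)=\pm1$. By Lemma~\ref{lem:clone}, the vertex $v$ is a clone over each
  large carousel of $U$ that contains $B$, and hence over all small carousels inside
  it. Following the chains of Lemma~\ref{lem:connected}(c), we conclude that $v$ is a
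  clone over every large carousel of $U$.

  Suppose that $D\subset U+v$ is a copy of $W_4$ or $L_4$. Then $v\in D$. Take a
  finite $U_0\subset U$ containing $D-v$ and a large carousel. No large carousel of
  $U_0$ contains $D-v$. So, by Lemma~\ref{lem:connected}(b), some class $K$ of $U_0$
  contains at least two vertices of $D$. Choose a large carousel $A\subset U_0$ that
  meets $K$ and contains the third vertex of $D-v$ if that vertex is not in $K$. Put
  $Y=A\setminus K$. Then $Y+x$ is a large carousel for every $x\in K$, and we order it
  as a zigzag with $x$ last.

  Call an arc $x\to x'$ of $K\cap D$ \emph{split} if $S_{xv}\neq S_{x'v}$. A split arc
  exists, since otherwise $D$ would have twins. For a split arc, the patterns of $v$
  on $Y+x$ and on $Y+x'$ are different, have one nonzero entry each, and agree in
  their first $\ell-2$ entries. So these $\ell-2$ entries vanish, which means that
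  $S_{yv}$ alternates along $Y$. There are therefore two cases, and which one holds
  does not depend on the split arc. In both we apply Lemma~\ref{lem:opposite}, taking
  $Z$ to be $Y$ without its first two terms.
  \begin{itemize}
  \item The vertex $v$ has the same arcs to $Y$ as the vertices of $K$. By
    Lemma~\ref{lem:opposite}(a), every split arc has $x\to v\to x'$. Then $Y+x+v+x'$
    is a large carousel with a transitive triple substituted for one vertex.
  \item The vertex $v$ is opposite to the vertices of $K$ on $Y$. By
    Lemma~\ref{lem:opposite}(b), every split arc has $x'\to v\to x$. Then $Y$ followed
    by $x,v,x'$ is a zigzag.
  \end{itemize}
  In both cases $Y+x+v+x'$ is locally transitive, so it does not contain $D$. Hence
  $D-v\subset K$.

  Since $K$ is transitive, the $3$-cycle of $D$ passes through $v$, say
  $v\to b\to b'\to v$. So $b\to b'$ is a split arc of the second kind. Let $u$ be the
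  fourth vertex of $D$. If $u$ beats the cycle, then $u\to b$ is a split arc of the
  first kind. If the cycle beats $u$, then $b'\to u$ is one. So both kinds occur, a
  contradiction.
\end{proof}

\subsection{Exact uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Only the case of equality for odd $\ell\geq5$ remains. Let $|T|=n$ and
  $c(R_\ell;T)=N(n,\ell)$. By Proposition~\ref{prop:finite}, the results of
  Subsection~\ref{subsec:local} apply to $T$.

  We first show that every block $U$ is a carousel. Let $K_1,\ldots,K_t$ be its
  classes, and let $B$ range over the small carousels of $U$ that use a fixed set of
  classes. Whether $B$ beats a vertex outside these classes does not depend on $B$.
  This is clear for vertices of $U$, and it follows from Lemma~\ref{lem:block} for the
  others. A vertex in the class of $x\in B$ is beaten by $B$ exactly when it is beaten
  by $x$. So the largest and smallest values of $d^+(B)$ differ by the sum of
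  $|K_i|-1$ over the classes used.

  By~\eqref{eq:level}, this sum is at most $1$. By Lemma~\ref{lem:connected}(b), any
  two classes can be used together. Hence $\sum_{i=1}^t(|K_i|-1)\leq1$, and
  $U\cong R_{|U|}$.

  By~\eqref{eq:block}, distinct blocks have no small carousel in common. Summing over
  all blocks and using Lemmas~\ref{lem:lb} and~\ref{lem:ub}, we obtain
  \begin{align}\label{eq:sums}
    \sum_UN(|U|,\ell) & = N(n,\ell); &
    \sum_UN(|U|,\ell-2) & \leq c(R_{\ell-2};T)\leq N(n,\ell-2).
  \end{align}
  For $u\geq\ell$, let $\rho(u)=N(u,\ell)/N(u,\ell-2)$. By~\eqref{eq:product},
  \begin{align*}
    4\ell(\ell-1)\rho(u) & =
    \begin{cases}
      u^2-(\ell-1)^2, & \text{if $u$ is even};\\
      u^2-(\ell-2)^2, & \text{if $u$ is odd}.
    \end{cases}
  \end{align*}
  Since $2u+1>2\ell-3$, the function $\rho$ is strictly increasing. If all blocks had
  fewer than $n$ vertices, then~\eqref{eq:sums} would give
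  \begin{align*}
    N(n,\ell) & = \sum_U\rho(|U|)N(|U|,\ell-2) < \rho(n)N(n,\ell-2) = N(n,\ell).
  \end{align*}
  So $V(T)$ is a block, and $T\cong R_n$.
\end{proof}

\subsection{Quasi-carousel uniqueness}

We use the following characterization of $\phiR$.

\begin{lemma}[Coregliano~\cite{Cor}]\label{lem:QC}
  A limit $\phi$ equals $\phiR$ if and only if it is balanced and
  $\phi(W_4)=\phi(L_4)=0$.
\end{lemma}

\begin{lemma}\label{lem:countable}
  A countable tournament $T$ that satisfies \ref{E1}--\ref{E4} and contains a large
  carousel is locally transitive.
\end{lemma}

\begin{proof}
  Let $U$ be a block. We first show that every $v\notin U$ either beats all of $U$ or
  is beaten by all of $U$.

  Let $x\in U$, and choose a small carousel $Z+x\subset U$. By~\ref{E3}, infinitely
  many vertices have the same arcs to $Z+v$ as $x$. They all lie in $U$,
  by~\eqref{eq:block}. An infinite tournament has arbitrarily large transitive
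  subtournaments, so we may choose among these vertices a transitively ordered
  sequence
  \begin{align*}
    x_1\to x_1'\to x_2\to x_2'\to\cdots\to x_{k-1}'\to x_k.
  \end{align*}
  Each $Z+x_i$ lies in a large carousel, by Lemma~\ref{lem:connected}(a). For $i<k$,
  apply~\ref{E2} to $Z+x_i$ and $Z+x_{i+1}$ with $y=x_i'$. Together with
  Lemma~\ref{lem:opposite}(a), this gives a vertex $y_i$ that is opposite to $x$ on
  $Z$ and has $x_{i+1}\to y_i\to x_i$. Again $y_i\in U$, by~\eqref{eq:block}.

  By Lemma~\ref{lem:opposite}(b), we have $y_i\to x_j$ for all $j\leq i$, and
  $x_j\to y_i$ for all $j>i$. In particular the $y_i$ are distinct. For $i<j$, the
  vertex $y_j$ beats the vertices $x_i$ and $x_{i+1}$ of the $3$-cycle
  $x_i\to x_{i+1}\to y_i\to x_i$. As $U$ has no copy of $W_4$, we get $y_i\to y_j$.
  Thus $B=(x_1,y_1,x_2,\ldots,y_{k-1},x_k)$ is a zigzag of length $\ell-2$ in $U$.

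  The $x_i$ form a majority of $B$, so $\alpha_B(v)$ has the sign of $S_{xv}$. By
  Lemma~\ref{lem:block}, this sign does not depend on $B$. So $S_{xv}$ is the same for
  all $x\in U$, as claimed.

  Now suppose that some vertex $w$ lies outside $U$. By symmetry, we may assume that
  $w$ beats all of $U$. Take an arc $y\to x$ of $U$. By~\ref{E4}, some vertex $w'$ has
  $x\to w'\to w$. Then $w'\notin U$, so all of $U$ beats $w'$. Let $B\subset U$ be a
  small carousel. The vector with entries $1$ on $B$ and $\ell-2$ on $w$ and $w'$ lies
  in the kernel of $S$ on $B+w+w'$. So this set is positive. It is not regular,
  because $\ell-2>1$, and this contradicts~\ref{E1}. Hence $U=V(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  We have already found the maximum values and seen that $\phiR$ attains them. Every
  sequence of tournaments of increasing sizes has a convergent subsequence. So it
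  remains to show that $\phi(R_\ell)=2^{1-\ell}$ implies $\phi=\phiR$, for odd
  $\ell\geq5$.

  By Proposition~\ref{prop:infinite}, the limit $\phi$ is balanced and
  $\boldsymbol{T}_\phi$ almost surely satisfies \ref{E1}--\ref{E4}. By construction,
  disjoint finite vertex sets of $\boldsymbol{T}_\phi$ induce independent tournaments.
  Since $\phi(R_\ell)>0$, the tournament $\boldsymbol{T}_\phi$ almost surely contains
  a large carousel. By Lemma~\ref{lem:countable}, it is almost surely locally
  transitive. Hence $\phi(W_4)=\phi(L_4)=0$, and Lemma~\ref{lem:QC} gives
  $\phi=\phiR$.
\end{proof}

\section{Proof of Lemma~\protect\ref{lem:pattern}}
\label{sec:proofpattern}

We repeat the statement, which needs only property~\ref{E1}.

\begin{lemma*}
  In a tournament satisfying~\ref{E1}, let $\pi$ be the pattern of a vertex $v$ on a
  large carousel $A$.
  \begin{enumerate}[label={\rm(\alph*)}]
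  \item The entries $1$ and $-1$ do not both occur in $\pi$.
  \item If $\pi_j\neq0$ and $\pi_{j-1}=\pi_{j+1}=0$ for some $j$, then $v$ is a clone
    over $A$.
  \end{enumerate}
\end{lemma*}

\begin{proof}
  We use two observations. First, if $A-w+v$ is potentially positive for some
  $w\in A$, then it is a large carousel by~\ref{E1}, so $v$ is a clone over $A$.
  Second, let $M$ be skew-symmetric and let $x$ be a vector with $x_v=1$. If $Mx$
  vanishes outside the coordinate $v$, then $Mx=0$, because $x^\top Mx=0$.

  \medskip

  (a) Suppose that both signs occur in $\pi$. Then the function
  $\gamma\mapsto\sum_j\pi_j\cosh\gamma_j$ takes both signs on $\mathbb{R}^\ell$, so it
  vanishes at some $\gamma$. Put $\theta_{w_j}=(\gamma_{j-1}+\gamma_j)/2$ and
  $\theta_v=0$, and let $M$ be the matrix $S^\theta$ on $A+v$.

  By Lemma~\ref{lem:weights}(a), the set $A$ is positive for $M$, with
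  $p^A=(\cosh\beta_j)_j$. By~\eqref{eq:margin} with $\sigma_j=S_{w_jv}$ and $\tau=0$,
  the column $m=(M_{uv})_{u\in A}$ is orthogonal to $p^A$. So $m=-M_A\kappa$ for some
  $\kappa\in\mathbb{R}^A$. After adding a multiple of $p^A$ to $\kappa$, we may assume
  that $\kappa\geq0$ and that $\kappa_w=0$ for some $w\in A$.

  For $\delta>0$, let $\kappa'$ be obtained by adding $\delta$ to all entries of
  $\kappa$ except $\kappa_w$. Let $M'$ be the skew-symmetric matrix obtained from $M$
  by replacing the column $m$ with $-M_A\kappa'$ and changing the row of $v$
  accordingly. Extend $\kappa'$ by the entry $1$ at $v$. By the second observation,
  this vector lies in the kernel of $M'$. It is zero at $w$ and positive on $A-w+v$.

  The submatrix $M'_{A-w}=M_{A-w}$ is nonsingular by~\eqref{eq:minor}, so the kernel
  of $M'$ on $A-w+v$ has dimension one. Thus $A-w+v$ is positive for $M'$. Letting
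  $\delta\to0$, we see that $A-w+v$ is potentially positive. So $v$ is a clone over
  $A$, although $\pi$ has more than one nonzero entry. This is a contradiction.

  \medskip

  (b) Write $A=(w_0,w_1,\ldots,w_{2k})$. By part~(a) and symmetry, we may assume that
  \begin{align*}
    \pi_0 & = 1; & \pi_1=\pi_{2k} & = 0; & \pi_j & \in\{0,1\}\quad\text{for all }j.
  \end{align*}
  Let $Z=A-w_0$. We will choose $\theta$ so that $Z+v$ is positive for $S^\theta$.

  Take $L>0$ with $\cosh 2L>2k\cosh L$, and set
  \begin{align*}
    \Theta_0=\Theta_{2k} & = 0; & \Theta_1 & = 2L; &
    \Theta_j & = L\quad(2\leq j\leq2k-1).
  \end{align*}
  For $1\leq i\leq2k$, let $\theta_{w_i}=(-1)^{i-1}(\Theta_i-\Theta_{i-1})$ and
  $\mu_i=\Theta_{i-1}+\Theta_i$. Thus $\Theta_j$ is the alternating sum of
  $\theta_{w_1},\ldots,\theta_{w_j}$. Let $\theta_v=\theta_{w_0}=0$.

  For $0\leq j\leq2k-1$, introduce an auxiliary vertex $v_j$ with pattern $e_j$ on
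  $A$ and with $\theta_{v_j}=0$. It is a twin of $w_j$ beaten by $w_j$. So
  \begin{align*}
    (w_1,\ldots,w_j,v_j,w_{j+1},\ldots,w_{2k})
  \end{align*}
  is a signed sequence, in which $w_i$ has sign $(-1)^i$ and $v_j$ has sign $(-1)^j$.

  We apply Lemma~\ref{lem:weights}(a) to this sequence. The alternating sum omitting
  $v_j$ is $\Theta_{2k}=0$. The alternating sum omitting $w_i$ is
  \begin{align*}
    \Theta_{i-1}-(\Theta_j-\Theta_i)+(\Theta_{2k}-\Theta_j) & = \mu_i-2\Theta_j
    && \text{if } i\leq j;\\
    \Theta_j-(\Theta_{i-1}-\Theta_j)+(\Theta_{2k}-\Theta_i) & = 2\Theta_j-\mu_i
    && \text{if } i>j.
  \end{align*}
  Hence the kernel of $S^\theta$ on $Z+v_j$ contains the vector with entry $1$ at
  $v_j$ whose entry at $w_i$ is
  \begin{align*}
    x^{(j)}_i & =
    \begin{cases}
      -\cosh(\mu_i-2\Theta_j), & \text{if } i\leq j;\\
      \phantom{-}\cosh(\mu_i-2\Theta_j), & \text{if } i>j.
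    \end{cases}
  \end{align*}

  The arcs to $A$ depend linearly on the pattern, and $\theta_v=\theta_{v_j}=0$. So
  $S^\theta_{zv}=\sum_j\pi_jS^\theta_{zv_j}$ for every $z\in Z$. Consider the vector on
  $Z+v$ with entry $1$ at $v$ and entry $x_i=\sum_j\pi_jx^{(j)}_i$ at $w_i$. It is
  annihilated by the rows of $S^\theta_{Z+v}$ indexed by $Z$. By the second
  observation, it lies in the kernel of $S^\theta_{Z+v}$. This kernel has dimension
  one, since $S^\theta_Z$ is nonsingular by~\eqref{eq:minor} applied to $A$.

  It remains to check that all $x_i$ are positive. For $i=2k$, the sum defining $x_i$
  has no negative term, and its term $j=0$ is positive. For $i<2k$, we have
  $\mu_i\in\{2L,3L\}$, so the term $j=0$ is at least $\cosh2L$. Every other $j$ with
  $\pi_j\neq0$ has $\Theta_j=L$, so its term is at least $-\cosh L$. Therefore
  \begin{align*}
    x_i & \geq \cosh2L-2k\cosh L > 0.
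  \end{align*}
  So $Z+v$ is potentially positive, and $v$ is a clone over $A$ by the first
  observation.
\end{proof}

\end{document}
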